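# Elimination of the Slonczewski torque by a synthetic antiferromagnet on a matched underlayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A synthetic antiferromagnet (SAF) used as the fixed layer of a spin valve weakens spin transfer, but it weakens the magnetoresistance by about as much. We show that the two effects can be separated completely in a ballistic one-band multilayer. When a balanced SAF rests on a suitable nonmagnetic underlayer, the Slonczewski torque on a ferromagnetic free layer vanishes exactly, at every angle and in every conduction channel, while the magnetoresistance survives. Neither a second pinned layer nor a tunnel barrier is needed. We give the underlayer explicitly for thin free layers and prove that one exists for every ferromagnetic free layer in the model. At zero Slonczewski torque the magnetoresistance ratio can be arbitrarily large.

---

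Spin transfer [1] limits the sense current of current-perpendicular-to-plane giant magnetoresistance (GMR) read heads, because its in-plane (Slonczewski) component can overcome the damping of the free layer. Emley *et al.* [2] used a SAF fixed layer to raise the critical current density per unit free-layer thickness by a factor of about 2.3, but lost a factor of about 2 in $\Delta R\cdot A$. Later devices raised the parallel-state critical voltage from 10.4 mV to 24.5 mV with a Dy cap, and to 44.9 mV with a synthetic-ferrimagnet free layer [3,4].

The known ways of removing the instability altogether are restrictive. A dual spin valve cancels the torque with a second pinned layer on the far side of the free layer [5]. Biasing at a "magic angle" removes the antidamping at that angle only [3]. In tunnel junctions the torque can pass through zero at a particular bias or barrier width [6,7]. Xiao *et al.* [7] trace this zero, at lowest order in the barrier transmission, to a cancellation between different channels.

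For single-sided metallic valves, circuit theory with real mixing conductances allows no such cancellation. There the conductance is the minimum of a dissipated power that depends on the free-layer direction only through the longitudinal spin accumulation. Its angular derivative is therefore proportional to the transverse accumulation, as is the torque, so a valve with no torque has no GMR (compare Ref. [8]).

In this letter we construct single-sided ballistic spin valves that have GMR and no Slonczewski torque. The cancellation holds in each channel separately, at all angles, and to all orders in the transmission. To our knowledge, no such valve with a ferromagnetic free layer has been described before. We build on two earlier observations. Slonczewski noted that torque and magnetoconductance have no general connection in tunnel junctions unless polarization factors exist [9]. Núñez *et al.* noted that an antiferromagnet invariant under reflection combined with spin reversal transmits both spins equally [10]. The new step is to identify a nonmagnetic load that governs the torque exactly, and to place its mirror image beneath the SAF.

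We use a one-band tight-binding model of a layered structure, as in Ref. [11]. There is no disorder or spin-orbit coupling, and every atomic plane has the same in-plane dispersion. Each in-plane wave vector then defines a chain, or channel, with longitudinal energy $E$. The layer sequence is

$$\text{underlayer}/[\,\mathrm{N}/\mathrm{F}_{bottom}/\text{coupler}/\mathrm{F}_{fixed}/\mathrm{N}\,]/\mathrm{F}_{free}/\text{cap},$$

where N is nonmagnetic. The bracketed fixed block occupies planes $j=a,\dots,0$, with on-site energies $\epsilon_j-\Delta_j\,\boldsymbol\sigma\cdot\mathbf p$. We call it *balanced* if reversing the order of its planes preserves $\epsilon_j$ and changes the sign of $\Delta_j$. The free layer occupies planes $1,\dots,n$, with on-site energies $\epsilon_j-\Delta_j\,\boldsymbol\sigma\cdot\mathbf m$ and $\Delta_j>0$. We take $\mathbf p=\hat z$, and $\mathbf m$ in the $xz$ plane at an angle $\theta$ from it.

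The hopping between planes is 1, except in the underlayer. The cap is a host metal with $\epsilon_j=0$. It adds a self-energy $g=e^{-ik}$ to plane $n$, where $E=2\cos k$ and $0<k<\pi$. The underlayer is a semi-infinite nonmagnetic stack that adds a self-energy $u(E)$ to plane $a$. We write $\Gamma=-2\,\mathrm{Im}\,u$ and $\Gamma'=2\sin k$.

We need one standard fact about such stacks [12]. A function $u$ is the self-energy of a semi-infinite chain with bounded real parameters if

$$u(E)=\int\frac{d\mu(x)}{E-x}, \tag{1}$$

where $\mu$ is a finite positive measure whose support is bounded and contains infinitely many points. The on-site energies and squared hoppings are the coefficients of the continued fraction of $u$. In particular, Eq. (1) holds if $u$ is analytic with $\mathrm{Im}\,u<0$ for $\mathrm{Im}\,E>0$, is $O(1/E)$ at infinity, is real for large real $E$, and has $\mathrm{Im}\,u\neq0$ on a real interval.

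We first find the conductance. Let $\varphi_\sigma$ be the solution of the Schrödinger equation in the fixed block, for spin $\sigma=\pm$ along $\mathbf p$, that is outgoing into the underlayer and has $\varphi_\sigma(a)=1$. Let $\psi_\sigma$ be the solution in the free layer, for spin $\sigma$ along $\mathbf m$, with $\psi_\sigma(n)=1$ and $\psi_\sigma(n+1)=g$. The recursion defines both on planes 0 and 1. Put

$$[\varphi,\psi]=\varphi(1)\psi(0)-\varphi(0)\psi(1),\qquad w_{\sigma\sigma'}=[\varphi_\sigma,\psi_{\sigma'}].$$

With spin projectors $\Pi$, form the matrix solutions $\Phi=\sum_\sigma\varphi_\sigma\Pi^{\mathbf p}_\sigma$ and $\Psi=\sum_\sigma\psi_\sigma\Pi^{\mathbf m}_\sigma$, and continue $\Psi$ through the block. Their Wronskian

$$W=\Phi(j+1)\Psi(j)-\Phi(j)\Psi(j+1)=\sum_{\sigma\sigma'}w_{\sigma\sigma'}\,\Pi^{\mathbf p}_\sigma\Pi^{\mathbf m}_{\sigma'}$$

is independent of $j$ within the block. Evaluating it at $j=a$ shows that the Green's function is $\mathcal G_{ja}=\Psi(j)W^{-1}$. Up to a phase, the transmission matrix is therefore $t=\sqrt{\Gamma\Gamma'}\,W^{-1}$ [13]. The transmission $T=\mathrm{Tr}\,t^\dagger t$ is

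$$T(\theta)=\Gamma\Gamma'\,\frac{(|w_{++}|^2+|w_{--}|^2)\cos^2\frac\theta2+(|w_{+-}|^2+|w_{-+}|^2)\sin^2\frac\theta2}{\left|w_{++}w_{--}\cos^2\frac\theta2+w_{+-}w_{-+}\sin^2\frac\theta2\right|^2}. \tag{2}$$

Almost every open channel shows GMR, whatever the underlayer. The numerator of Eq. (2) is at most linear in $\cos\theta$. The denominator, $|\det W|^2$, is quadratic unless

$$w_{++}w_{--}-w_{+-}w_{-+}=[\varphi_+,\varphi_-]\,[\psi_+,\psi_-]$$

vanishes. This would require one of the surface Green's functions $\varphi_\sigma(0)/\varphi_\sigma(1)$ or $\psi_\sigma(1)/\psi_\sigma(0)$ to be independent of spin. For the two spins these are analytic functions with different continued fractions, so they differ at almost every $E$.

The torque $\mathbf N$ on the free layer follows from spin conservation [14]. The fixed block conserves $\sigma_z$, so all the $z$ spin lost by the electrons goes to the free layer. The two spin states incident from the underlayer together deliver

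$$-\frac\hbar2\,\mathrm{Tr}\,\sigma_z(rr^\dagger+tt^\dagger)=\frac\hbar2\,\mathrm{Tr}\,\sigma_z(t^\dagger t-tt^\dagger)=\hbar\left(|t_{-+}|^2-|t_{+-}|^2\right).$$

Here $r$ is the reflection matrix. We used unitarity, $rr^\dagger+t't'^\dagger=1$, and the reciprocity $t'=t^{T}$ of a real Hamiltonian. States incident from the cap deliver the opposite amount. Bound states and totally reflected channels deliver none.

Now define the difference wave and its Wronskians,

$$\chi=\tfrac12(\psi_+-\psi_-),\qquad c_\sigma=[\varphi_\sigma,\chi].$$

The spin-dependent part of $\Psi$ on planes 0 and 1 is $\chi\,\boldsymbol\sigma\cdot\mathbf m$. The off-diagonal elements of $W$ in the $z$ basis are thus $W_{\sigma,-\sigma}=c_\sigma\sin\theta$. Inverting $W$ gives

$$\mathbf p\cdot\mathbf N=\sum_{\mathbf k_\parallel}\int\frac{dE}{2\pi}\,(f-f')\,\Gamma\Gamma'\,\frac{|c_-|^2-|c_+|^2}{|\det W|^2}\,\sin^2\theta, \tag{3}$$

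where $f$ and $f'$ are the occupations of the two reservoirs. The Slonczewski torque is $\mathbf p\cdot\mathbf N/\sin\theta$. Since $c_\sigma$ does not depend on $\theta$, the single condition $|c_+|=|c_-|$ removes it at all angles.

A balanced SAF can meet this condition at all energies at once. The Slonczewski torque vanishes identically if the underlayer satisfies

$$u(E)=v(E),\qquad v\equiv\frac{\psi_+(1)-\psi_-(1)}{\psi_+(0)-\psi_-(0)}. \tag{4}$$

To prove this, let $H_\sigma$ be the Hamiltonian of the isolated block. Expanding a tridiagonal determinant along its last row gives

$$c_\sigma=\chi(0)\,P_\sigma(u,v),\qquad P_\sigma(u,v)=\det\big(E-H_\sigma-u\,|a\rangle\langle a|-v\,|0\rangle\langle0|\big).$$

Reversing the order of the planes of a balanced block gives $P_+(u,v)=P_-(v,u)$. For $u=v$ we obtain $c_+=c_-$, and the integrand of Eq. (3) is zero.

The torque is thus governed by the polarization of an auxiliary pillar in which the free layer and cap are replaced by the nonmagnetic load $v$. Equation (4) makes that pillar symmetric, and hence unpolarized. The real pillar has no such symmetry and keeps its GMR. The matched underlayer depends only on the free layer and cap, so it works for every balanced block, of any thickness or composition.

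The matched underlayer can be very simple. Take a free layer of two identical planes with parameters $\epsilon$ and $\Delta$, and put $y=E-\epsilon$. Then

$$\psi_\sigma(1)=y+\sigma\Delta-g,\qquad \psi_\sigma(0)=(y+\sigma\Delta)\,\psi_\sigma(1)-1,$$

so $\chi(1)=\Delta$ and $\chi(0)=\Delta(2y-g)$. For every $\Delta$,

$$v=\frac{1/2}{E-\epsilon-g/2}. \tag{5}$$

This is one nonmagnetic plane of energy $\epsilon$, joined by hoppings $1/\sqrt2$ to the block above it and to host metal below it.

The GMR of this valve can be large at metallic transparency. Take $\epsilon=0$ and $\Delta=1$, and a three-plane SAF with on-site energies $(\sigma,-1,-\sigma)$. Let each N layer contain the same even number of host planes. At $E=0$ we have $u=g=-i$, and each pair of host planes only changes the sign of the wave function. The recursion gives

$$\psi_\sigma(0)=i\sigma,\quad\psi_\sigma(1)=\sigma+i,\quad\varphi_\sigma(0)=i-\sigma-1,\quad\varphi_\sigma(1)=i(\sigma-1)-1,$$

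and therefore

$$w_{++}=3,\quad w_{+-}=-1+4i,\quad w_{-+}=3-2i,\quad w_{--}=-1+2i.$$

As required, $c_+=c_-=2-2i$. Equation (2) gives $T(0)=56/45$ and $T(\pi)=120/221$, a magnetoresistance of 129% in this channel.

After the sum over all channels, the magnetoresistance ratio can still be made arbitrarily large, at the cost of lower transparency. Take a parabolic in-plane dispersion, zero temperature, and Fermi energy $-1$, so that the conductance is $G\propto\int_{-2}^{-1}T\,dE$. Use the two-plane free layer with $\epsilon=\Delta$, which is transparent to its majority spin, and the underlayer (5). Let the block have five planes. Spin $+$ sees a barrier $U>1$ on the second plane, spin $-$ sees the same barrier on the fourth, and all other on-site energies are zero. This block is balanced.

As $\Delta\to\infty$, we have $u\to0$ and $\Delta^2\Gamma\Gamma'\to\sin^2k$. For a barrier on the $l$th plane, the transmission $T_l$ into the majority band of the free layer obeys

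$$\Delta^2T_l\to\frac{\sin^2k}{\left|1-Ue^{-ikl}\sin(kl)/\sin k\right|^2}.$$

The convergence is uniform, because the denominator has no zero for $-2\le E\le-1$. The transmission into the minority band is $\Gamma|\mathcal G_{0a}|^2\,\Gamma'/|\psi_-(0)|^2$. Its integral is $O(\Delta^{-4})$ and can be dropped, since $|\psi_-(0)|\sim4\Delta^2$ and $\Gamma|\mathcal G_{0a}|^2\le-2\,\mathrm{Im}\,\mathcal G_{00}$, whose integral is at most $2\pi$.

The parallel state has $l=2$. There $|\sin2k/\sin k|=|E|\ge1$, so the integral of the limit is at most $(U-1)^{-2}$. The antiparallel state has $l=4$. There $\sin4k$ vanishes at $E=-\sqrt2$, and the denominator stays below 4 on an interval of width proportional to $1/U$. The limiting ratio $G(\pi)/G(0)$ therefore grows at least linearly with $U$. The Slonczewski torque is exactly zero at every finite $\Delta$ and $U$.

The matching condition can also be met for thicker free layers. For $n\ge3$ identical planes, an underlayer with $u=v$ exists whenever

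$$0<\Delta\le4\sin^2(\pi/2n). \tag{6}$$

It conducts at all but finitely many energies in the host band. For a hopping of 1 eV, Eq. (6) allows a splitting $2\Delta$ of 2 eV with three planes and 0.76 eV with five. We prove it by showing that $v$ has the form (1). Let $K$ be the spin-independent Hamiltonian of the isolated free layer, with a real potential $b$ added on plane 1 and $g$ added on plane $n$. Then

$$\psi_\sigma(0)-b\,\psi_\sigma(1)=\det(E+\sigma\Delta-K). \tag{7}$$

For the moment, treat $g$ as an independent real number. Then at most two levels of $K$ lie within $\Delta$ of any real $x$. Otherwise some combination $h\neq0$ of three eigenvectors would vanish on planes 1 and $n$ and satisfy $\|(K-x)h\|\le\Delta\|h\|$. Extend $h$ by zeros, and let $S$ be the shift by one plane. If $x-\epsilon=2\cos q$ with $q$ real, then

$$(K-x)h=S^{-1}(S-e^{iq})(S-e^{-iq})h.$$

On vectors occupying $s$ consecutive planes, each factor $S-e^{\pm iq}$ multiplies the norm by at least $2\sin[\pi/(2s+2)]$. This is the square root of the lowest eigenvalue of the discrete Dirichlet Laplacian. Applying it with $s=n-2$ and then $s=n-1$ gives $\|(K-x)h\|>4\sin^2(\pi/2n)\|h\|$, which contradicts Eq. (6). If $|x-\epsilon|>2$, Fourier transformation shows that the norm exceeds its value at the nearer band edge, and the contradiction stands.

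Next fix $\mathrm{Im}\,E>0$ and allow $\mathrm{Im}\,g\le0$, so that the eigenvalues $\lambda_j$ of $K$ have $\mathrm{Im}\,\lambda_j\le0$. As in Krein's theory of the spectral shift, consider the relative phase of the two determinants (7),

$$\Theta=\sum_j\left[\arg(E-\Delta-\lambda_j)-\arg(E+\Delta-\lambda_j)\right].$$

For real $g$,

$$\Theta=\int dx\;\nu(x)\,\frac{\mathrm{Im}\,E}{|E-x|^2},$$

where $\nu(x)$ counts the levels within $\Delta$ of $x$. Since $\nu\le2$ and $\nu$ vanishes at large $|x|$, we have $0<\Theta<2\pi$. Moreover $\Theta$ is a bounded harmonic function of $g$ in the lower half-plane, continuous up to the real axis. The Poisson formula extends both inequalities to that half-plane, which contains the physical value $g(E)$.

The two determinants are therefore unequal, so $\chi(0)\ne b\,\chi(1)$ for every real $b$. It follows that $v=\chi(1)/\chi(0)$ is analytic for $\mathrm{Im}\,E>0$ and takes no nonzero real value there. By the open mapping theorem it does not vanish either. At infinity $v\sim(n-1)/(nE)$, so $\mathrm{Im}\,v<0$ throughout the upper half-plane. It is also real for large real $E$.

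Finally, let $d_s\sim s\Delta E^{s-1}$ be the spin-odd part of the characteristic polynomial of $s$ isolated planes. Then $\chi(0)=d_n-gd_{n-1}$ and $\chi(1)=d_{n-1}-gd_{n-2}$. In the host band,

$$\mathrm{Im}\,v=-\sin k\;\frac{d_{n-1}^2-d_nd_{n-2}}{|\chi(0)|^2}.$$

The numerator is a polynomial with leading term $\Delta^2E^{2n-4}$, so it has finitely many zeros. All the conditions for Eq. (1) are met, which proves the claim.

For an arbitrary ferromagnetic free layer, of any thickness and profile, the torque can still be removed exactly by an underlayer with a sufficiently narrow band. This construction does not require a balanced block. Continue $\chi$ through the block with the spin-$\sigma$ potential and call the result $\chi_\sigma$. Then

$$c_\sigma=\chi_\sigma(a-1)-u\,\chi_\sigma(a).$$

The coefficient of $\mathrm{Im}\,u$ in $|c_\sigma|^2$ is proportional to the conserved current of $\chi_\sigma$, which is the same for both spins. Hence $|c_+|^2-|c_-|^2$ is a real linear combination of $|u|^2$, $\mathrm{Re}\,u$ and 1, with coefficients analytic in $E$ inside the host band.

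The Möbius map $u\mapsto c_+/c_-$ is nondegenerate at all but finitely many energies. Its determinant is a Laurent polynomial in $g$, so it suffices to check this at large $E$. There $\chi(0)\sim E^{n-1}\sum_{j=1}^n\Delta_j$ and $\chi(1)/\chi(0)=O(1/E)$. On the lowest magnetic plane $j$ of the block,

$$\chi_\sigma(j-1)/\chi_\sigma(j)=E-\epsilon_j+\sigma\Delta_j+O(1/E).$$

This depends on spin, and the nonmagnetic planes below preserve the distinction.

Near any nondegenerate energy $E_0$, the condition $|c_+|=|c_-|$ therefore defines a circle centered on the real $u$ axis, or a vertical line. In the latter case one or two extra nonmagnetic planes, each acting as $u\mapsto1/(E-\epsilon-u)$, turn it into a circle. Write it as $|u-u_0(E)|=R(E)$, with $u_0$ and $R>0$ real and analytic. We seek an underlayer of bandwidth $4\kappa$ in the form

$$E=E_0+\kappa(z+z^{-1}),\qquad u=u_0(E_0)+zF(z),\qquad F=\sum_{l\ge0}F_lz^l,$$

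for $|z|\le1$, with real $F_l$ and finite norm $\sum_l(l+1)|F_l|$.

On $z=e^{-iq}$, the expression $|u-u_0(E)|^2-R(E)^2$ is a smooth map from $(F,\kappa)$ to the Banach algebra of real cosine series with the same norm. It vanishes at $\kappa=0$, $F=R(E_0)$. Its derivative there, $\delta F\mapsto2R(E_0)\,\mathrm{Re}\,\delta F$, is invertible. The implicit function theorem gives an exact solution for all small $\kappa>0$, with $F$ close to $R(E_0)$. For $0<q<\pi$,

$$-\mathrm{Im}\,u=\sum_lF_l\sin[(l+1)q]\ge\Big[F_0-\sum_{l\ge1}(l+1)|F_l|\Big]\sin q>0.$$

The function $zF$ is analytic in $E$ off the narrow band and vanishes at infinity, so Cauchy's formula puts it in the form (1). The constant $u_0(E_0)$ is a spin-independent shift of the plane to which the underlayer is attached. Inside the narrow band current flows with $|c_+|=|c_-|$, and outside it $\Gamma=0$. The torque (3) again vanishes in every channel.

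Returning to the balanced SAF, we find that small errors in the match (4) leave only a small torque. For $\mathrm{Im}\,u<0$ and $\mathrm{Im}\,v<0$, define the mismatch amplitude $\zeta=(u-v)/(u-v^*)$. If $|\zeta|\le\rho<1$ in every conducting channel, then

$$|\mathbf p\cdot\mathbf N|\le\frac{2\rho}{1+\rho^2}\,\frac{\hbar|I|}{e} \tag{8}$$

at every angle, where $I$ is the current.

To see this, regard $c_\sigma$ as a function of $u$. It is affine, so $(1-\zeta)c_\sigma(u)=c_\sigma(v)-\zeta c_\sigma(v^*)$. It has no zero with $\mathrm{Im}\,u<0$, because a null vector of the matrix in $P_\sigma$ would vanish on the absorbing end planes and hence everywhere. Thus $|c_\sigma(v^*)|\le|c_\sigma(v)|$. Since $c_+(v)=c_-(v)$, the ratio $|c_+(u)/c_-(u)|$ lies between $(1-\rho)/(1+\rho)$ and its inverse. Equation (8) then follows from Eq. (3) and $|t_{+-}|^2+|t_{-+}|^2\le T$.

At exact cancellation the free layer has no antidamping threshold. By rotational symmetry about $\mathbf p$, the remaining torque has the form $\beta(\theta)\,\mathbf p\times\mathbf m$, which derives from an energy depending only on $\theta$. Let $\mathcal E$ be the sum of this energy and the magnetic energy. For a macrospin with angular momentum $L$ and Gilbert damping $\alpha>0$, the Landau-Lifshitz-Gilbert equation gives

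$$d\mathcal E/dt=-\alpha L\,|\dot{\mathbf m}|^2\le0.$$

Self-sustained precession is then impossible for either current polarity, and every strict minimum of $\mathcal E$ is stable. The field-like torque is not removed. It acts as a current-dependent interlayer coupling, which can shift a minimum or, if strong enough, eliminate it.

These results are exact within the model, but they are not a prediction for sputtered Co/Ru/Co, and we have not identified materials that satisfy Eq. (4). They require coherent transport with conserved in-plane momentum, rigid fixed layers, and a uniform free layer. The cancellation holds for arbitrary reservoir occupations in a fixed potential. A bias-induced change of that potential can restore a Slonczewski torque at second order in the voltage.

In summary, the loss of signal that accompanied the reduction of spin transfer in Ref. [2] is not a necessary property of SAF fixed layers. In a ballistic one-band multilayer, a balanced SAF on the nonmagnetic underlayer of Eq. (4) exerts no Slonczewski torque at any angle, while its magnetoresistance ratio can be arbitrarily large. For a two-plane free layer the match takes a single extra atomic plane, and for every ferromagnetic free layer some nonmagnetic underlayer gives exact cancellation. A single-sided valve can thus be as free of antidamping as an ideal dual spin valve.
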